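\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\bp}{\bm{p}}
\newcommand{\be}{\bm{e}}
\newcommand{\bpsi}{\bm{\psi}}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{On the Virtual Queueing Time with Two Classes of Impatient Customers:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the first-come, first-served $M/M/k+M$ queue with two customer classes, each with its own service rate and patience rate. Adan, Hathaway and Kulkarni expressed the transform of its steady-state virtual queueing time as a matrix series multiplied by a vector of boundary probabilities, and gave linear equations for this vector. We give a short proof of their theorem. We apply the generator of the process to one explicit sum of exponentials. The result telescopes, and their series appears as the boundary term. The same function gives the boundary equations and shows that their solution is unique. We also find that the derivative of the series, which occurs in their normalizing equation, contributes nothing to it.
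\end{abstract}

\section{Introduction}

In this paper we revisit a multi-server queue in which two classes of impatient customers share one first-come, first-served (FCFS) line. The model comes from call centers, where the reason for a call affects both how long it takes and how long the caller is prepared to hold. Its main performance measures follow from the Laplace--Stieltjes transform (LST) of the virtual queueing time, which is the wait of a customer who never abandons.

Daley \cite{daley} and Baccelli et al.\ \cite{baccelli} study such waiting times for a single class. Sarhangian and Balc{\i}o\u{g}lu \cite{sarhangian} solve multiclass FCFS models in which the classes differ in service or in patience. Adan et al.\ \cite{ahk} let them differ in both, and it is their Theorem~1 that we prove. They derive a functional equation for the LST from the forward equations, iterate it, and organize the terms by lattice paths. Three lemmas then bound the resulting series, bound its derivative, and justify the differentiation used to normalize it. Kumar and Upadhye \cite{kumar} treat three classes. Adan et al.\ \cite{abr} and Dimitriou and Adan \cite{dimitriou} develop the iteration into a general method for scalar and vector equations.

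Our proof works with test functions and does not iterate an equation for the LST. We read the recursion of \cite{ahk} as the rule for the coefficients of a function that solves Poisson's equation away from the boundary. A single identity, applied to this function, gives the LST and the boundary equations. One factorial bound settles the convergence of all series, and the normalization needs no derivative of the LST because the relevant matrices have zero row sums. We also prove three facts that the arXiv version of \cite{ahk} takes for granted: the steady state exists, the matrices to be inverted are nonsingular, and the linear system has only one solution.

The Markov process, the matrices and the series below are those of \cite{ahk}, but we use none of the lemmas proved there. The tools are classical. Testing a stationary law against the generator is the basic adjoint relationship of Harrison and Williams \cite{harrison}. Poisson's equation for waiting times is studied by Glynn \cite{glynn} and by Asmussen and Bladt \cite{asmussenbladt}. Adding terms to cancel the errors of earlier terms is reminiscent of the compensation approach of Adan et al.\ \cite{awz}, and we eliminate the states with idle servers by the level reduction of Gaver et al.\ \cite{gaver}. To our knowledge these tools have not been used in this way for the present model.

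In Sect.~\ref{sec:single} we show the idea on the $M/G/1+M$ queue. Sect.~\ref{sec:multi} contains the complete proof for the $M/M/k+M$ queue and can be read on its own. In Sect.~\ref{sec:pm} we note what the proof implies for computing performance measures.

\section{M/G/1+M System}\label{sec:single}

Suppose first that there is one server. Class $l$ customers ($l=1,2$) arrive at Poisson rate $\lambda_l$, have Exp($\theta_l$) patience times, and have service time distribution $G_l$ with finite mean $\tau_l$ and LST $\tilde G_l$. While the virtual queueing time is positive, its generator is
\[
\cA u(w)=-u'(w)+\sum_{l=1}^2\lambda_l e^{-\theta_l w}\Big(\int_0^\infty u(w+x)\,G_l(dx)-u(w)\Big).
\]
At $w=0$ the drift term is absent. Hence the steady-state value $W$ satisfies
\[
E(\cA u(W))=-p_0u'(0),\qquad p_0=P(W=0).
\]
To find $\psi(s)=E(e^{-sW})$, we therefore look for $u$ with $\cA u(w)=e^{-sw}$. The guess $u(w)=e^{-sw}/s$ gives
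\[
\cA u(w)=e^{-sw}-\sum_{l=1}^2e^{-(s+\theta_l)w}H_l(s),\qquad H_l(s)=\lambda_l\frac{1-\tilde G_l(s)}{s}.
\]
The two errors are again exponentials, so they can be cancelled in the same way. With $s_{i,j}=s+i\theta_1+j\theta_2$, this leads to
\[
u(w)=\sum_{i,j\ge0}c_{i,j}\frac{e^{-s_{i,j}w}}{s_{i,j}},\qquad
c_{i,j}=H_1(s_{i-1,j})c_{i-1,j}+H_2(s_{i,j-1})c_{i,j-1},
\]
where $c_{0,0}=1$ and terms with a negative index are omitted. Then $-u'(0)$ equals $c(s)=\sum_{i,j}c_{i,j}$, so $\psi(s)=p_0c(s)$. Using the first guess and letting $s\downarrow0$ gives $p_0=[1+\sum_l\lambda_l\tau_lc(\theta_l)]^{-1}$. These are the single-server formulas of \cite{ahk}. Each step is justified by the arguments of the next section, taken with $k=1$ and $P_l=G_l$.

\section{M/M/k+M System}\label{sec:multi}

\subsection{Model}

There are $k\ge1$ servers and one FCFS line. Class $l$ customers ($l=1,2$) arrive in a Poisson process of rate $\lambda_l$, need Exp($\mu_l$) service, and abandon if they are still waiting after an Exp($\theta_l$) time. The arrival processes and all these times are independent, and all rates are positive. We write $\lambda=\lambda_1+\lambda_2$, $\be$ for a column vector of ones, and $\|\cdot\|$ for the maximum absolute row sum. Rows and columns are numbered from $0$.

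\subsection{Virtual queueing time process}

Let $W(t)$ be the wait of a fully patient customer arriving at time $t$, and let $N_l(t)$ be the number of other servers that are busy with class $l$ when his service starts. We call $n=N_1+N_2\le k-1$ the level and $i=N_1$ the phase. Only at level $k-1$ can $W$ be positive. Since service times are memoryless, $X(t)=(W(t),N_1(t),N_2(t))$ is a Markov process with the following moves.

While $W>0$, it decreases at rate 1. While $W=0$, service completions lower the level from $n$ to $n-1$ and, if $n<k-1$, arrivals raise it to $n+1$. The rates form an $(n+1)\times n$ matrix $M_n$ and an $(n+1)\times(n+2)$ matrix $\Lambda_n$, with nonzero entries
\[
(M_n)_{i,i-1}=i\mu_1,\quad (M_n)_{i,i}=(n-i)\mu_2,\qquad
(\Lambda_n)_{i,i+1}=\lambda_1,\quad(\Lambda_n)_{i,i}=\lambda_2 .
\]
Let $\Delta_n={\rm diag}(M_n\be)$, with $\Delta_0=0$.

At level $k-1$ with $W=w\ge0$, class $l$ customers who will be served arrive at rate $\lambda_le^{-\theta_lw}$. Such a customer increases $W$ by the time $x$ from the start of his service to the next completion, and the class of that completion determines the new phase. With $r_m=m\mu_1+(k-m)\mu_2$, the joint law of $x$ and the new phase is the $k\times k$ kernel $P_l(dx)$ with nonzero entries
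\begin{align*}
P_1(dx)_{i,i}&=(i+1)\mu_1e^{-r_{i+1}x}dx, & P_1(dx)_{i,i+1}&=(k-1-i)\mu_2e^{-r_{i+1}x}dx,\\
P_2(dx)_{i,i}&=(k-i)\mu_2e^{-r_ix}dx, & P_2(dx)_{i,i-1}&=i\mu_1e^{-r_ix}dx .
\end{align*}
The matrices $A_l(s)$ of \cite{ahk} are $A_l(s)=\lambda_l\big(I-\int_0^\infty e^{-sx}P_l(dx)\big)$. Because $\int_0^\infty P_l(dx)$ is stochastic,
\begin{equation}\label{eq:A}
A_l(0)\be=0,\qquad \|A_l(s)\|\le2\lambda_l\quad({\rm Re}\,s\ge0).
\end{equation}

The process is always stable. Indeed, feed the same arrivals to an $M/G/\infty$ queue that holds each customer for his patience time plus his service time. Once the initial customers have left, our system is empty whenever that queue is. The busy cycles of an $M/G/\infty$ queue with finite mean holding time have finite mean \cite{takacs}. So $X(t)$ reaches the empty state from every initial state, and regenerates there with finite mean cycle length. This length has a density, since a cycle starts with an exponential idle period. A regenerative process with these properties converges in total variation to a law that does not depend on its initial state \cite[Sect.~VI.1]{asmussen}. Let $X=(W,N_1,N_2)$ have this law.

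Let $L$ be the generator given by the moves above, and let $f$ be bounded, with a bounded continuous derivative in $w$. As the jump rates are bounded, Dynkin's formula $E_yf(X(t))-f(y)=\int_0^tE_yLf(X(r))\,dr$ holds for every initial state $y$ \cite{davis}. Dividing by $t$ and letting $t\to\infty$ gives the first of the following facts. The second holds because $Lf=0$ gives $f(y)=E_yf(X(t))\to E(f(X))$.
\begin{equation}\label{eq:dynkin}
E(Lf(X))=0;\qquad\mbox{if $Lf=0$, then $f$ is constant.}
\end{equation}

\subsection{Steady-state analysis}

Define the row vectors
\begin{align*}
\bp_n&=[P(W=0,N_1=i,N_2=n-i)]_{0\le i\le n},\qquad 0\le n\le k-1,\\
\bpi(dw)&=[P(W\in dw,N_1=i,N_2=k-1-i)]_{0\le i\le k-1},\qquad
\bpsi(s)=\int_{[0,\infty)}e^{-sw}\bpi(dw).
\end{align*}
Thus $\bp_{k-1}$ is the atom of $\bpi$ at $0$.

We begin with the lower levels. Put $\Gamma_0=0$ and, for $0\le n<k-1$,
\[
S_n=(\lambda I+\Gamma_n)^{-1},\qquad R_{n+1}=M_{n+1}S_n,\qquad \Gamma_{n+1}=\Delta_{n+1}-R_{n+1}\Lambda_n .
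\]
The inverses exist because each $-\Gamma_n$ is a generator matrix. Indeed, if $-\Gamma_n$ is one, then its resolvent $\lambda S_n$ is stochastic. So $R_{n+1}\Lambda_n$ is nonnegative with the same row sums as $M_{n+1}$, and $-\Gamma_{n+1}$ is a generator matrix too. In particular $\Gamma=\Gamma_{k-1}$ satisfies $\Gamma\be=0$. The balance equation at level $n<k-1$ is $\bp_n(\lambda I+\Delta_n)=\bp_{n-1}\Lambda_{n-1}+\bp_{n+1}M_{n+1}$, without the term in $\bp_{n-1}$ if $n=0$. By induction it becomes $\bp_n(\lambda I+\Gamma_n)=\bp_{n+1}M_{n+1}$, that is,
\begin{equation}\label{eq:lower}
\bp_n=\bp_{n+1}R_{n+1},\qquad 0\le n<k-1 .
\end{equation}

Next we define the series. Let $H_l(s)=A_l(s)/s$, $D(s)=I+\Gamma/s$ and $s_{i,j}=s+i\theta_1+j\theta_2$. Set $C_{0,0}(s)=I$ and, omitting terms with a negative index,
\begin{align}
C_{i,j}(s)&=H_1(s_{i-1,j})C_{i-1,j}(s)+H_2(s_{i,j-1})C_{i,j-1}(s),\qquad i+j>0,\label{eq:rec}\\
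C(s)&=\sum_{i,j\ge0}D(s_{i,j})C_{i,j}(s).\label{eq:C}
\end{align}
Suppose $0<\delta\le\min(\theta_1,\theta_2,{\rm Re}\,s)$. For $i+j=n$ we have $|s_{i,j}|\ge(n+1)\delta$, so \eqref{eq:A} gives $\|H_1(s_{i,j})\|+\|H_2(s_{i,j})\|\le2\lambda/((n+1)\delta)$. Summing \eqref{eq:rec} over one diagonal at a time, we obtain
\begin{equation}\label{eq:bound}
\sum_{i+j=n}\|C_{i,j}(s)\|\le\frac{(2\lambda/\delta)^n}{n!}.
\end{equation}
Hence \eqref{eq:C} converges absolutely and uniformly on ${\rm Re}\,s\ge\delta$. Its terms are analytic, so by Weierstrass' theorem $C(s)$ is analytic on ${\rm Re}\,s>0$ and can be differentiated term by term.

Call $u:[0,\infty)\to\mathbb{R}^k$ a test function if it is bounded and has a bounded continuous derivative. Regarding $u(w)$ as a column vector, put
\[
\cA u(w)=-u'(w)+\sum_{l=1}^2\lambda_le^{-\theta_lw}\Big(\int_0^\infty P_l(dx)\,u(w+x)-u(w)\Big),\qquad
\cB u=\Gamma u(0)-u'(0).
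\]
Both operators act on matrix functions column by column. The first lemma restates \eqref{eq:dynkin} in terms of level $k-1$ alone.

\begin{lemma}\label{lem:id}
Every test function $u$ satisfies
\begin{equation}\label{eq:id}
\int_{[0,\infty)}\bpi(dw)\,\cA u(w)=\bp_{k-1}\,\cB u .
\end{equation}
If $\cA u=0$ and $\cB u=0$, then $u$ is a constant multiple of $\be$.
\end{lemma}

\begin{proof}
Let $f$ equal $u$ at level $k-1$. Write $f_{k-1}=u(0)$, and give $f$ the values $f_n=S_n\Lambda_nf_{n+1}$ at the levels $n=k-2,\ldots,0$. When $W=0$, service completions at level $n$ contribute $M_nf_{n-1}-\Delta_nf_n=-\Gamma_nf_n$ to $Lf$ (this is $0$ for $n=0$). If $n<k-1$, arrivals contribute $\Lambda_nf_{n+1}-\lambda f_n=\Gamma_nf_n$, so $Lf=0$ at these levels. At level $k-1$ we have $Lf=\cA u(w)$ for $w>0$. At $w=0$ the drift term $-u'(0)$ is replaced by $-\Gamma u(0)$, so $Lf=\cA u(0)-\cB u$. Both claims now follow from \eqref{eq:dynkin}.
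\end{proof}

The second lemma supplies the test function. Its building block is $u_s(w)=e^{-sw}I/s$, $s>0$, for which the definitions give
\begin{equation}\label{eq:exp}
\cA u_s(w)=e^{-sw}I-\sum_{l=1}^2e^{-(s+\theta_l)w}H_l(s),\qquad \cB u_s=D(s).
\end{equation}

\begin{lemma}\label{lem:U}
For $s>0$, the columns of $U_s(w)=\sum_{i,j\ge0}u_{s_{i,j}}(w)\,C_{i,j}(s)$ are test functions that vanish as $w\to\infty$, and
\[
\cA U_s(w)=e^{-sw}I,\qquad \cB U_s=C(s).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:bound}, the series and its derivative in $w$ converge absolutely and uniformly on $[0,\infty)$. This proves the first claim and allows us to apply \eqref{eq:exp} term by term. We get $\cB U_s=C(s)$ and
\[
\cA U_s(w)=\sum_{i,j\ge0}\Big(e^{-s_{i,j}w}I-e^{-s_{i+1,j}w}H_1(s_{i,j})-e^{-s_{i,j+1}w}H_2(s_{i,j})\Big)C_{i,j}(s).
\]
By \eqref{eq:rec}, the terms carrying the factor $e^{-s_{i,j}w}$ cancel for each $(i,j)\ne(0,0)$. Only $e^{-sw}I$ remains.
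\end{proof}

We can now prove the theorem of Adan et al.\ \cite{ahk}.

\begin{theorem}\label{thm:main}
For all $s>0$,
\[
\bpsi(s)=\bp_{k-1}C(s),
\]
with $C(s)$ given by \eqref{eq:C}. The vectors $\bp_0,\ldots,\bp_{k-1}$ form the unique solution of the linear system consisting of \eqref{eq:lower} and
\begin{gather}
\bp_{k-1}K=0,\qquad\mbox{where } K=\Gamma+\sum_{l=1}^2C(\theta_l)A_l(0),\label{eq:K}\\
\sum_{n=0}^{k-1}\bp_n\be+\bp_{k-1}\sum_{l=1}^2\big(C(\theta_l)A_l'(0)+C'(\theta_l)A_l(0)\big)\be=1.\label{eq:nor}
\end{gather}
The terms of \eqref{eq:nor} that contain $C'$ are zero.
\end{theorem}

\begin{proof}
\emph{Transform.} Taking $u=U_s$ in \eqref{eq:id} gives $\bpsi(s)=\bp_{k-1}C(s)$.

\emph{Boundary equation.} The constant function $I$ has $\cA I(w)=-\sum_le^{-\theta_lw}A_l(0)$ and $\cB I=\Gamma$. By Lemma~\ref{lem:U}, the function
\[
V(w)=I+\sum_{l=1}^2U_{\theta_l}(w)A_l(0)
\]
therefore satisfies $\cA V=0$ and $\cB V=K$. Taking $u=V$ in \eqref{eq:id} gives \eqref{eq:K}.

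\emph{Normalization.} Take $u=u_s\be$ in \eqref{eq:id}. By \eqref{eq:exp} and $\Gamma\be=0$,
\[
\bpsi(s)\be=\bp_{k-1}\be+\sum_{l=1}^2\bpsi(s+\theta_l)\frac{A_l(s)\be}{s}.
\]
Since $A_l(0)\be=0$, letting $s\downarrow0$ gives $\bpsi(0)\be=\bp_{k-1}\be+\bp_{k-1}\sum_lC(\theta_l)A_l'(0)\be$. Substituting this in $\sum_{n<k-1}\bp_n\be+\bpsi(0)\be=1$ gives \eqref{eq:nor}, because $C'(\theta_l)A_l(0)\be=0$.

\emph{Uniqueness.} Suppose $Kv=0$ for a column vector $v$. Then $\cA(Vv)=0$ and $\cB(Vv)=0$, so $V(w)v$ is a constant multiple of $\be$ by Lemma~\ref{lem:id}. Letting $w\to\infty$ shows that $v$ is a multiple of $\be$. Hence $K$ has rank at least $k-1$, and \eqref{eq:lower} and \eqref{eq:K} determine the $\bp_n$ up to a common factor. Equation \eqref{eq:nor} fixes this factor.
\end{proof}

\section{Performance Measures}\label{sec:pm}

As in \cite{ahk}, a class $l$ customer is served with probability
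\[
q_l=E(e^{-\theta_lW})=\sum_{n<k-1}\bp_n\be+\bp_{k-1}C(\theta_l)\be .
\]
His mean time in the queue is $E(1-e^{-\theta_lW})/\theta_l=(1-q_l)/\theta_l$. By Little's law, the mean number of class $l$ customers waiting is $\lambda_l(1-q_l)/\theta_l$ and the mean number in service is $\lambda_lq_l/\mu_l$.

Theorem~\ref{thm:main} shows that these measures need only $C(\theta_1)$ and $C(\theta_2)$, so no recursion for the derivatives has to be run. With $\delta=\min(\theta_1,\theta_2)$, the bound \eqref{eq:bound} shows that keeping the terms with $i+j<m$ in either matrix leaves an error of norm at most $(1+\|\Gamma\|/\delta)\sum_{n\ge m}(2\lambda/\delta)^n/n!$. The derivative enters only for further measures, such as the mean wait of a served class $l$ customer, which is $-\bp_{k-1}C'(\theta_l)\be/q_l$.

\end{document}
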